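\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\cl}{cl}
\title{Every Regular Graph of Large Girth\\ Admits External and Internal Bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For every $d\geq3$, we prove that every $d$-regular graph of sufficiently large girth has a bisection in which each vertex has at least half of its neighbours in the other class. It also has a bisection in which each vertex has at least half of its neighbours in its own class. Thus the conclusion of the Ban--Linial conjecture on cubic graphs holds at large girth in every degree. So does H\"aggkvist's conjecture, the regular case of the Bollob\'as--Scott bisection conjecture, which is false in general. The result extends to any number of colours and to all class sizes in a window of linear width. As a consequence, Lov\'asz's theorem on defective colourings has an equitable version for all bounded-degree graphs of large girth and order. The key step encloses the rare defects of a local random colouring in a small set that no short path can leave and re-enter. The defects are repaired around this set without starting a cascade, and planted switches then make the class sizes exact.
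\end{abstract}

\section{Introduction}
Graphs are simple, and finite except where infinite trees are introduced explicitly. A bisection is a partition of the vertex set into two classes whose sizes differ by at most one. It is \emph{external} if every vertex has at least half of its neighbours in the other class, and \emph{internal} if every vertex has at least half of its neighbours in its own class. To treat both notions together, fix $k\geq2$ and a sign $s\in\{-1,+1\}$. For a colouring $h:V(G)\to\{1,\ldots,k\}$, put
\begin{equation}\label{eq:potential}
 M(h)=s\sum_{uv\in E(G)}\ind{h(u)=h(v)}.
\end{equation}
Say that $h$ is \emph{stable at $v$} if no change of the colour of $v$ alone lowers $M$, and \emph{stable} if this holds at all vertices. This means that the colour of each vertex is a least frequent colour among its neighbours when $s=+1$, and a most frequent one when $s=-1$. For $k=2$ these are the external and the internal condition.

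Ban and Linial \cite{BL} and Esperet, Mazzuoccolo and Tarsi \cite{EMT} asked how well an external partition of a cubic graph can be balanced. Mamleev and Shapko \cite{MS}, and independently Hao, Luo and M\'a\v{c}ajov\'a \cite{HLM}, proved that the class sizes can be made to differ by at most two. The Ban--Linial conjecture, that every connected bridgeless cubic graph except the Petersen graph has an external bisection, was proved by Liu and by Frijio (see \cite{Frijio,Cui}), and Cui \cite{Cui} determined all connected cubic graphs without one. A feature of degree three that is central to \cite{MS,HLM} is that flipping an unstable vertex creates at most one new unstable vertex. From degree five on, these repairs can branch.

For general degrees, Bollob\'as and Scott \cite[Conjecture 8]{BS} conjectured that there is always a bisection in which every vertex $v$ has at least $(\deg(v)-1)/2$ neighbours in the other class. According to \cite{JMYY}, the regular case was posed by H\"aggkvist in 1978. Ji, Ma, Yan and Yu \cite{JMYY} disproved the general conjecture, and Shapko et al.\ \cite{SYIMS} disproved the regular case. Iarochkin et al.\ \cite{IMSSY} proved the conjecture for maximum degree at most five and left open the case of $6$-regular graphs. On the internal side, a theorem of Diwan \cite{Diwan} gives an internal partition with two nonempty classes in every regular graph of degree at least three and girth at least five, but does not control their sizes. Linial and Louis \cite[Problem 4.2]{LL} asked whether large regular graphs have nearly balanced internal partitions. We show that, once short cycles are excluded, exact balance and the exact degree condition can be achieved together in every degree.

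\begin{theorem}[Main theorem]\label{thm:main}
For every $d\geq3$ there is an integer $g$ such that every $d$-regular graph of girth at least $g$ has an external bisection and an internal bisection.
\end{theorem}
This is a special case of the next statement, in which the class sizes are prescribed on an arbitrary large set of vertices.
\begin{theorem}\label{thm:general}
For all $d\geq3$ and $k\geq2$ there are an integer $g$ and a real $\eta>0$ with the following property. Let $G$ be a $d$-regular graph of girth at least $g$, let $U\subseteq V(G)$ have at least $g$ vertices, and let $n_1,\ldots,n_k$ be integers with
\[
 n_1+\cdots+n_k=\abs U,\qquad \bigl|n_a-\abs U/k\bigr|\leq\eta\abs U\quad(1\leq a\leq k).
\]
Then, for either sign $s$, there is a stable colouring of $G$ that gives colour $a$ to exactly $n_a$ vertices of $U$, for every $a$.
\end{theorem}
The freedom to choose $U$ yields an equitable form of Lov\'asz's partition theorem for graphs of large girth that need not be regular (Corollary~\ref{cor:lovasz}). No expansion or connectivity is assumed. The required girth is large and depends on $d$, so these results do not contain the cubic theorems above and do not settle the $6$-regular problem at small girth.

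Here is the plan of the proof. A bounded number of rounds of local improvement turns a random colouring into one that is nearly balanced and has few defects. Improving it further without restriction could start a cascade that destroys the balance. Instead we enclose the defects in a small set that contains every short path between two of its vertices. We recolour this set optimally and charge less than one unit for each change outside it. The charge is too small to protect an unstable vertex, but it confines the changes to distance two from the set. Beforehand we plant small configurations with two stable states, at a density that does not depend on the density of defects, and these correct the remaining imbalance. The delicate point is the construction of the enclosing set. A graph of large girth may contain small dense subgraphs, so repeatedly adding short paths to a very small set may absorb the whole graph.

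Several ingredients have precedents. Local improvement in parallel was used for external colourings by Conley and Tamuz \cite{CT}. Comparing the gain of a recolouring with its size is central to the work of Balliu et al.\ \cite{Balliu}. Transferring estimates for local rules between random regular graphs and graphs of large girth is a standard device \cite{HW}. Das, Pokrovskiy and Sudakov \cite{DPS} corrected a nearly balanced random colouring of a cubic graph by local gadgets.

\section{Local colourings and defect repair}\label{sec:repair}
From now on $d\geq3$, $k\geq2$ and $s$ are fixed, and constants may depend on them. Write $N_r(X)$ for the set of vertices at distance at most $r$ from $X$. Let $\T$ be the infinite $d$-regular tree and let $b_r$ be the order of a ball of radius $r$ in $\T$. On an infinite graph we only use the change in \eqref{eq:potential} caused by recolouring finitely many vertices.

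Give the vertices independent labels, uniform in $[0,1]$. A random colouring or random vertex set of $\T$ is \emph{local, of range $R$,} if its value at each vertex $v$ is a fixed measurable function of the isomorphism type of the labelled ball $N_R(v)$ rooted at $v$. The same rule can be applied in any $d$-regular graph of girth greater than $2R+1$. An event determined by the labels in a ball that induces a tree has the same probability there as in $\T$. Recall that finite regular graphs of any degree and arbitrarily large girth exist \cite{ES}.

One label can be split into countably many independent uniform variables. Since labels are almost surely distinct, they can also be used to order the vertices of a ball, and hence its colourings. A local rule may therefore use fresh random variables and make uniform random choices.

Call $v$ a \emph{defect} of $h$ if some recolouring of $N_2(v)$ lowers $M$. A colouring is stable at every vertex that is not a defect. An ordered pair of colours $(a,b)$ is \emph{favourable} if $s=+1$ and $a\ne b$, or if $s=-1$ and $a=b$. An edge is favourable if the colours of its ends form a favourable pair.

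\begin{lemma}[Few defects]\label{lem:few}
For every $\varepsilon\in(0,1/2]$ there is a local colouring $h$ of $\T$, with distribution invariant under permutations of the colours, such that each vertex is a defect with probability at most $\varepsilon$. Moreover, for every edge $xy$ and every favourable pair $(a,b)$,
\begin{equation}\label{eq:pair}
 \Prob\bigl(h(x)=a,\ h(y)=b\bigr)\geq\frac1{2k^2}.
\end{equation}
\end{lemma}
\begin{proof}
Start with independent uniform colours and proceed in rounds. In each round every vertex draws a fresh random priority, and $v$ is active if its priority is the largest in $N_5(v)$. Each active vertex $v$ recolours $N_2(v)$, choosing uniformly among the recolourings that minimize $M$. Active vertices are at distance at least six, so no edge meets two of these balls and their effects on $M$ add up. After any fixed number of rounds the colouring is local, and its distribution is invariant under permutations of the colours.

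Let $q_i$ be the probability that a given vertex is a defect after $i$ rounds. Fix $j$ and run $j$ rounds on a $d$-regular graph of order $n$ whose girth is so large that $q_0,\ldots,q_{j-1}$ are the same as in $\T$. An active defect lowers $M$ by at least one, and $M$ takes values in an interval of length $dn/2$. Hence
\[
 \frac n{b_5}\sum_{i<j}q_i\leq\frac{dn}2.
\]
As $j$ is arbitrary, $q_i\leq\varepsilon$ for some $i$. Stop after that many rounds.

At a stable vertex the proportion of favourable edges is at least $(k-1)/k$ if $s=+1$, and at least $1/k$ if $s=-1$. The numbers of favourable pairs in these cases are $k(k-1)$ and $k$. By symmetry, each of them appears on a given edge with probability at least $(1-\varepsilon)/k^2$.
\end{proof}

A vertex set $X$ is \emph{$\ell$-convex} if it contains every path of length at most $\ell$ whose ends lie in $X$. Suppose that $G$ has girth at least eight and $X$ is $7$-convex. For an edge $yx$ with $y\in X$ and $x\notin X$, let $T_{yx}$ be the set of vertices reached from $x$ by paths of length at most two that avoid $y$. A non-backtracking walk of length at most seven is a path, so it cannot leave $X$ and return. It follows that the sets $T_{yx}$ partition $N_3(X)\setminus X$, that no edge joins two of them, and that $yx$ is the only edge between $T_{yx}$ and $X$.

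A colouring $h$ is \emph{anchored} on $T_{yx}$ if $y$ can be given a colour such that, with all other colours as in $h$, no recolouring of $T_{yx}$ lowers $M$. A \emph{repair of $h$ around $X$} is a colouring $h'$ that agrees with $h$ outside $N_3(X)$ and, subject to this, minimizes
\begin{equation}\label{eq:penalty}
 M(h')+\tfrac34\,\abs{\{v\notin X:h'(v)\ne h(v)\}}.
\end{equation}
The possible restrictions of $h'$ to $N_3(X)$ depend only on the colours of $h$ on $N_4(X)\setminus X$.

\begin{lemma}[Confined repair]\label{lem:repair}
In this setting, suppose that $h$ is anchored on every $T_{yx}$. Then every repair $h'$ of $h$ around $X$ is stable at all vertices of $N_3(X)$ and agrees with $h$ outside $N_2(X)$.
\end{lemma}
\begin{proof}
If $h'$ were unstable at a vertex of $N_3(X)$, recolouring that vertex would lower $M$ by at least one and raise the second term of \eqref{eq:penalty} by at most $3/4$. This proves the first assertion.

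Let $D$ be a component of the subgraph induced by $\{v\notin X:h'(v)\ne h(v)\}$. It lies in a single set $T_{yx}$. Let $h''$ be obtained from $h'$ by restoring the colours of $h$ on $D$. Every neighbour of $D$ outside $D$, except possibly $y$, has the same colour in $h$, $h'$ and $h''$. If $y$ had its anchoring colour, we would therefore have $M(h')\geq M(h'')$. The actual colour of $y$ affects this comparison only when $x\in D$, and then only through the edge $yx$, whose contribution changes by at most one in each colouring. Together with the minimality of $h'$, this gives
\[
 \tfrac34\abs D\leq M(h'')-M(h')\leq2\cdot\ind{x\in D}.
\]
Thus $x\in D$ and $\abs D\leq2$. Since $D$ is connected, it lies in $N_2(X)$.
\end{proof}

\section{Convex hulls of local sets}\label{sec:hull}
For a vertex set $A$, let $F_\ell(A)$ be the union of all paths of length at most $\ell$ with both ends in $A$, including those of length zero. Write $\cl_\ell(A)=\bigcup_{i\geq0}F_\ell^i(A)$. This is the smallest $\ell$-convex set containing $A$.

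We use two facts about a uniformly random $d$-regular graph of order $n\to\infty$. For each $\gamma>0$ there is $\beta>0$ such that, with probability tending to one, every set $A$ of at most $\beta n$ vertices spans at most $(1+\gamma)\abs A$ edges \cite[Theorem 4.16]{HLW}. For each fixed $g$, the probability that the girth is at least $g$ tends to a positive limit \cite{Bollobas}. Hence graphs with the first property exist with arbitrarily large girth, for the same $\beta$.

\begin{lemma}[Hulls are sparse]\label{lem:sparse}
For every $\ell\geq2$ there is a constant $C_\ell$ such that every local subset $B$ of $\T$, of any range, satisfies
\[
 \Prob(v\in\cl_\ell(B))\leq C_\ell\,\Prob(v\in B).
\]
\end{lemma}
\begin{proof}
Take $\gamma=1/(2\ell)$, the corresponding $\beta$, and a graph $H$ of order $n$ with the first property above. We claim that in $H$
\begin{equation}\label{eq:hull}
 \abs A\leq\frac{\beta n}{2\ell}\quad\Longrightarrow\quad\abs{\cl_\ell(A)}\leq2\ell\abs A.
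\end{equation}
We may assume that $A$ is nonempty. Starting from $A$, as long as the current set is not $\ell$-convex, add a path of length between two and $\ell$ with its ends in the set and its interior outside. Each step adds at most $\ell-1$ vertices and raises the number of spanned edges minus the number of vertices by at least one. After $2\abs A$ steps we would have a set of fewer than $2\ell\abs A$ vertices for which this difference is at least $\abs A$, contrary to the choice of $H$. So the process stops earlier, proving \eqref{eq:hull}.

Put $p=\Prob(v\in B)$ and fix $i$. The set $F_\ell^i(B)$ is local, so we can compute its density in a graph $H$ of sufficiently large girth. By \eqref{eq:hull} and Markov's inequality,
\[
 \Prob(v\in F_\ell^i(B))\leq2\ell p+\Prob\Bigl(\abs B>\frac{\beta n}{2\ell}\Bigr)\leq2\ell\Bigl(1+\frac1\beta\Bigr)p.
\]
The bound does not depend on $i$, and the lemma follows.
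\end{proof}

The hull need not be local, and we have no control over the rate at which $F_\ell^i(B)$ converges to it. The next lemma obtains a rate by first adding paths of twice the required length. After that, a long chain of further additions needs many independent rare events.

\begin{lemma}[Almost convex local sets]\label{lem:almost}
Let $B$ be a local subset of $\T$, let $\ell\geq2$ and let $\rho>0$. For arbitrarily large integers $L$ there is a local set $S$ with $B\subseteq S\subseteq\cl_{2\ell}(B)$ such that $S$ and $F_\ell(S)$ have range at most $2\ell L$ and
\[
 \Prob\bigl(v\in F_\ell(S)\setminus S\bigr)\leq\rho^L.
\]
\end{lemma}
\begin{proof}
Let $R$ be the range of $B$. A \emph{branch at $w$} is a component $C$ of $\T-w$. For an integer $t\geq1$, call this branch \emph{late} if some vertex within distance $\ell$ of $w$ belongs to
\[
 \cl_{2\ell}(B\cap C)\setminus F_{2\ell}^{t-1}(B\cap C).
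\]
This event is determined by the labels in $N_R(C)$, and its probability $\lambda_t$ is the same for all branches. Only finitely many vertices are tested, so the events decrease to the empty event as $t\to\infty$. Hence $\lambda_t\to0$, and we can fix $t$ with
\begin{equation}\label{eq:t}
 d^{\ell+1}(2\lambda_t)^{1/(2R+2)}\leq\rho.
\end{equation}
Define
\[
 A_0=B,\qquad A_{i+1}=\begin{cases}F_{2\ell}(A_i),&i<t,\\ F_\ell(A_i),&i\geq t,\end{cases}
\]
and let $\tau(w)$ be the least $i$ with $w\in A_i$, if there is one. Let $L$ be a large multiple of $2R+2$ and put $S=A_{t+L-1}$. Then $B\subseteq S\subseteq\cl_{2\ell}(B)$. Both $S$ and $F_\ell(S)=A_{t+L}$ have range at most $R+2\ell t+\ell L\leq2\ell L$. It remains to bound the probability that $\tau(v)=t+L$.

Suppose that this occurs, and put $v_0=v$. We construct $v_1,\ldots,v_L$ with $\tau(v_j)=t+L-j$. Given $v_j$ with $j<L$, let $i=\tau(v_j)>t$. Then $v_j$ is an interior vertex of a path $P_j$ of length at most $\ell$ whose ends lie in $A_{i-1}$ and whose interior avoids $A_{i-1}$. The ends are not both in $A_{i-2}$, since otherwise $v_j\in A_{i-1}$. Let $v_{j+1}$ be an end with $\tau(v_{j+1})=i-1$, and let $u_j$ be the other end. Let $C_j$ be the branch at $v_j$ that contains $u_j$.

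The next path $P_{j+1}$ lies in $A_{i-1}$, so it avoids the interior of $P_j$. Consequently the subpaths from $v_j$ to $v_{j+1}$ concatenate without backtracking to a path in $\T$, and no branch $C_j$ meets this path. In particular, distinct branches $C_j$ and $C_{j'}$ are at distance greater than $\abs{j-j'}$.

We claim that of two consecutive branches $C_j,C_{j+1}$ at least one is late. The path from $u_j$ to $u_{j+1}$ has length at most $2\ell$ and contains $v_j$. If both of its ends were in $A_{t-1}$, then $v_j$ would be in $A_t$, which is false. So for some $j'\in\{j,j+1\}$ the vertex $u_{j'}$ is outside $A_{t-1}$, and hence outside $F_{2\ell}^{t-1}(B\cap C_{j'})$. On the other hand $\tau(u_{j'})<\tau(v_{j'})$. Every path added up to time $\tau(u_{j'})$ therefore avoids $v_{j'}$ and lies in a single branch at that vertex. Induction on time gives $u_{j'}\in\cl_{2\ell}(B\cap C_{j'})$. This proves the claim.

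There are at most $d^{(\ell+1)L}$ possibilities for the sequence $(v_j,C_j)_{0\leq j<L}$. Write $L=(2R+2)q$. For each $0\leq i<q$, one of the indices $(2R+2)i$ and $(2R+2)i+1$ belongs to a late branch. For a fixed sequence and each of the $2^q$ selections of these indices, the selected branches are at mutual distance greater than $2R$. The events that they are late are then independent. By the union bound and \eqref{eq:t},
\[
 \Prob(\tau(v)=t+L)\leq d^{(\ell+1)L}(2\lambda_t)^q\leq\rho^L.\qedhere
\]
\end{proof}

\section{Passage to finite graphs}\label{sec:finite}
The error in Lemma~\ref{lem:almost} is small enough to be avoided at all vertices of a finite graph at once, however large its order is compared with its girth. We need the following form of the Lov\'asz local lemma; see \cite[Section 2]{HSS}. Consider finitely many events, each determined by some of a family of independent variables. Suppose that each has probability at most $x(1-x)^\Delta$, where $0<x<1$, and shares variables with at most $\Delta$ others. Then the event $\mathcal C$ that none of them occurs has positive probability. Moreover, if an event $\mathcal E$ shares variables with at most $N$ of them, then
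\begin{equation}\label{eq:lll}
 \Prob(\mathcal E\mid\mathcal C)\leq\Prob(\mathcal E)(1-x)^{-N}.
\end{equation}
We also use McDiarmid's inequality \cite{McD}. If a function of $N$ independent variables changes by at most $c$ when one variable is changed, then it deviates from its mean by more than $a$ with probability at most $2\exp(-2a^2/(Nc^2))$.

\begin{theorem}[Convex enclosure]\label{thm:enclosure}
For all $\ell\geq2$ and $\delta>0$ there is $\varepsilon>0$ with the following property. Given a local set $B$ with $\Prob(v\in B)\leq\varepsilon$ and positive integers $R,m$, there is an integer $g$ for which the following holds.

Let $G$ be a $d$-regular graph of girth at least $g$ and let $U\subseteq V(G)$ have at least $g$ vertices. For $v\in U$, let $E_{v,1},\ldots,E_{v,m}$ be events determined by the labels in $N_R(v)$. Then, with positive probability, $B$ is contained in an $\ell$-convex set $S$ with $\abs{U\cap N_\ell(S)}\leq\delta\abs U$, and at the same time
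\begin{equation}\label{eq:typical}
 \Bigl|\sum_{v\in U}\bigl(\mathbf 1_{E_{v,j}}-\Prob(E_{v,j})\bigr)\Bigr|\leq\delta\abs U\qquad(1\leq j\leq m).
\end{equation}
\end{theorem}
\begin{proof}
Put $\theta=\delta/2$. By Lemma~\ref{lem:sparse} we can choose $\varepsilon$ so that the hypothesis on $B$ implies $\Prob(v\in\cl_{2\ell}(B))\leq\theta/b_\ell$ in $\T$. Apply Lemma~\ref{lem:almost} with $\rho=d^{-24\ell}$. Take $L$ so large that $3\ell L\geq R$ and that $D=d^{4\ell L}$ is at least $4/\theta^2$. Require $g>6\ell L+1$, and use the resulting local set $S$ in $G$.

Let $Q_v$ be the event $v\in F_\ell(S)\setminus S$, and let $E_{v,0}$ be the event $v\in N_\ell(S)$. Then
\[
 \Prob(Q_v)\leq D^{-6},\qquad\Prob(E_{v,0})\leq\theta.
\]
All the events $Q_v$ and $E_{v,j}$ are determined by the labels in $N_{3\ell L}(v)$, and a ball of this radius has at most $D$ vertices. Each $Q_v$ thus shares labels with at most $D^2$ events $Q_w$. The local lemma applies with $x=2D^{-6}$, since $(1-x)^{D^2}\geq1/2$. On the event $\mathcal C$ that no $Q_v$ occurs, $S$ is $\ell$-convex.

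Let $\mathcal E$ be the event that, for some $0\leq j\leq m$, the sum $\sum_{v\in U}\mathbf 1_{E_{v,j}}$ deviates from its mean by more than $\theta\abs U$. These sums depend on at most $D\abs U$ labels, and one label changes each sum by at most $D$. The event $\mathcal E$ shares labels with at most $D^2\abs U$ events $Q_v$. McDiarmid's inequality, \eqref{eq:lll} and $(1-x)^{-1}\leq e^{2x}$ give
\[
 \Prob(\mathcal E\mid\mathcal C)
 \leq2(m+1)\exp\Bigl(-\frac{2\theta^2\abs U}{D^3}+\frac{4\abs U}{D^4}\Bigr)
 \leq2(m+1)\exp\Bigl(-\frac{\theta^2\abs U}{D^3}\Bigr).
\]
This is less than one if $g$ is large enough. Every outcome in $\mathcal C\setminus\mathcal E$ has the required properties.
\end{proof}

\section{Planting switches}\label{sec:switch}
In this section $G$ is either $\T$ or a $d$-regular graph of large girth. A \emph{switch at $z$} is an ordered pair $(f,f')$ of colourings of $N_3(z)$ such that both are stable at all vertices of $N_2(z)$, they agree outside $N_1(z)$, and every edge from $N_2(z)$ to $N_3(z)\setminus N_2(z)$ is favourable. Let a vertex set $U$ be given. The switch has \emph{type $(a,b,j)$} if replacing $f$ by $f'$ lowers the number of vertices of colour $a$ in $U$ by $j$, raises the number of colour $b$ by $j$, and preserves the other numbers.

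\begin{lemma}\label{lem:switch}
For every $z\in U$ there is a set $J\in\{\{1\},\{2,3\}\}$ such that switches at $z$ of type $(a,b,j)$ exist for all colours $a\ne b$ and all $j\in J$.
\end{lemma}
\begin{proof}
In each case we colour a small subtree containing $z$ and extend the colouring outwards to $N_3(z)$ along favourable edges, in the same way for $f$ and $f'$. Note that if $k=2$ or $s=-1$, a vertex is stable whenever at least half of its edges are favourable.

Suppose first that $k\geq3$ or $d$ is even. Only $z$ will change, from $a$ to $b$, so $J=\{1\}$. If $k\geq3$ and $s=+1$, give all neighbours of $z$ a third colour; then all edges are favourable in both states. If $k\geq3$, $s=-1$ and $d$ is odd, give each of $a,b$ to $(d-1)/2$ neighbours and a third colour to the last one. In the remaining cases $d$ is even, and we give each of $a,b$ to $d/2$ neighbours. In the last two constructions $z$ is stable with either colour, and every other vertex has at most one unfavourable edge.

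Now let $k=2$ and let $d$ be odd. Choose $i\in\{1,2\}$ neighbours of $z$, called arms. They change colour together with $z$, so that their edges to $z$ are always favourable. Split the other $d-1$ neighbours of each arm equally between the two colours, and split the other $d-i$ neighbours of $z$ as equally as possible. In both states each arm has $(d+1)/2$ favourable edges, and $z$ has at least $i+\lfloor(d-i)/2\rfloor=(d+1)/2$. Every other vertex has at most one unfavourable edge. So this is a switch.

If $s=+1$, choose two arms that are both in $U$ or both outside $U$, which is possible as $d\geq3$. The colour counts in $U$ then change by one. If $s=-1$ and some neighbour of $z$ is outside $U$, use it as the only arm, with the same effect. If $s=-1$ and all neighbours are in $U$, one arm changes the counts by two and two arms change them by three. Exchanging $f$ and $f'$ gives both directions.
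\end{proof}

We next build a random colouring in which every switch has a fixed positive probability of appearing, however rare the defects are. Let $\varepsilon\in(0,1/2]$. The construction has three steps, which use independent random variables.

First, give the vertices random priorities, and call $z$ a \emph{site} if its priority is the largest in $N_{16}(z)$. Distinct sites are at distance at least $17$.

Second, delete $N_2(z)$ for every site $z$. Each vertex $x$ at distance three from a site loses one neighbour. Join $x$ instead to a new vertex $x^*$, the root of an infinite tree in which every vertex has $d-1$ children. The resulting graph $G^*$ is $d$-regular and has no new cycles. Give it fresh labels, extracting those of the tree at $x^*$ from the label of $x$, and colour it by the rule of Lemma~\ref{lem:few}. Call this colouring $h_0$. Let $B$ be the set of vertices of $V(G)\cap V(G^*)$ that are defects of $h_0$ in $G^*$.

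Third, let each site $z$ choose a switch $(f_z,f_z')$ at $z$ uniformly at random. The switch \emph{fits} if
\begin{equation}\label{eq:fit}
 h_0(x)=f_z(x)\quad\text{and}\quad h_0(x^*)=f_z(y)
\end{equation}
for every edge $yx$ with $y\in N_2(z)$ and $x\notin N_2(z)$. We obtain a colouring $h_1$ of $G$ from $h_0$ as follows. If the switch at $z$ fits, colour $N_2(z)$ by $f_z$. Otherwise colour $N_5(z)$ by a uniformly random repair of $h_0$ around the $7$-convex set $N_2(z)$. This operation involves only $N_6(z)$, so different sites do not interfere.

Each step looks only a bounded distance in $G$. In particular $B$ and $h_1$ are local, of a range depending on $\varepsilon$.

\begin{lemma}[Planting]\label{lem:plant}
There is a constant $\kappa>0$, independent of $\varepsilon$, such that the following hold when the girth of $G$ is large enough in terms of $\varepsilon$.
\begin{enumerate}
\item[(i)] For every vertex $v$ and colour $a$, we have $\Prob(v\in B)\leq\varepsilon$ and $\Prob(h_1(v)=a)=1/k$.
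\item[(ii)] For every vertex $z$ and every switch at $z$, with probability at least $\kappa$ the vertex $z$ is a site, chooses this switch, and the switch fits.
\item[(iii)] If $z$ is a site and $N_5(z)\cap B=\varnothing$, then $h_1$ is stable at all vertices of $N_5(z)$ and agrees with $h_0$ on $N_5(z)\setminus N_4(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The probabilities may be computed in $G=\T$. Conditionally on the set of sites, the components of $G^*$ are copies of $\T$ with independent labels. The first part of (i) follows from Lemma~\ref{lem:few}. The second holds because the distribution of each step is invariant under permutations of the colours.

If $z$ is a site, the $d(d-1)^2$ edges $xx^*$ in \eqref{eq:fit} lie in different components of $G^*$. A switch prescribes a favourable pair on each of them. By \eqref{eq:pair}, assertion (ii) holds with
\[
 \kappa=\frac1{b_{16}\,K\,(2k^2)^{d(d-1)^2}},
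\]
where $K$ is the number of switches at a vertex.

For (iii), suppose first that the switch fits. Then $h_1=f_z$ on $N_3(z)$, so $h_1$ is stable on $N_2(z)$. Every other vertex of $N_5(z)$ keeps its colour from $h_0$ and, by \eqref{eq:fit}, sees the same colours as in $G^*$, where it is not a defect. Suppose next that the switch does not fit. For an edge $yx$ leaving $N_2(z)$, the set $T_{yx}$ lies in the ball of radius two around $x$ in $G^*$. The edges meeting it are the same in $G$ and $G^*$, except that $xy$ is replaced by $xx^*$. Since $x\notin B$, the colour $h_0(x^*)$ at $y$ anchors $h_0$ on $T_{yx}$. Lemma~\ref{lem:repair} now gives both conclusions.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}
We prove Theorem~\ref{thm:general}. It suffices to treat each sign $s$ separately. With $\kappa$ as in Lemma~\ref{lem:plant}, put
\[
 \ell=27,\qquad\delta=\eta=\frac{\kappa}{8k}.
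\]
Take $\varepsilon\leq1/2$ from Theorem~\ref{thm:enclosure}, and carry out the construction of Section~\ref{sec:switch} with this $\varepsilon$. For $v\in U$, consider the $k$ events $h_1(v)=a$. Consider also, for all $a\ne b$ and $j\in\{1,2,3\}$, the event that $v$ is a site whose switch fits and has type $(a,b,j)$. The number and the range of these events are bounded independently of $G$ and $U$.

Let $g>27$ be large enough for Lemma~\ref{lem:plant} and for Theorem~\ref{thm:enclosure} applied to these events. Fix an outcome given by that theorem. We thus have a $27$-convex set $S\supseteq B$ with
\begin{equation}\label{eq:small}
 \abs{U\cap N_{27}(S)}\leq\delta\abs U,
\end{equation}
and \eqref{eq:typical} holds for all the listed events.

\subsection{A nearly balanced stable colouring}
Call a site \emph{near} if it is within distance eight of $S$, and \emph{far} otherwise. Let $X$ be obtained from $S$ by adding, for every near site $z$, the ball $N_2(z)$ and a shortest path from $z$ to $S$. Every added vertex is within distance eight of a near site. Since sites are at distance at least $17$ from each other, every far site is at distance at least nine from $X$. In particular, Lemma~\ref{lem:plant}(iii) applies to all far sites.

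The set $X$ is $7$-convex. Otherwise there is a path of length between two and seven with its ends in $X$ and its interior outside $X$. Each vertex of $X$ is joined to $S$ by a path inside $X$ of length at most ten. Extending our path in this way at both ends gives a non-backtracking walk of length at most $27$ that leaves $S$ and returns to it. As $g>27$, this walk is a path, contrary to the convexity of $S$.

Let $h_2$ be obtained from $h_1$ by restoring the colours of $h_0$ on $N_5(z)\setminus N_2(z)$ for every near site $z$. A vertex outside $X$ and outside the balls $N_4(z)$ of the far sites belongs to $G^*$ and has the same colour in $h_2$ as in $h_0$. This includes all of $N_4(X)\setminus X$.

Consider an edge $yx$ with $y\in X$ and $x\notin X$. Then $x\notin B$. The edges meeting $T_{yx}$ are the same in $G$ and $G^*$, except that $xy$ is replaced by $xx^*$ if $y$ was deleted. Hence $h_2$ is anchored on $T_{yx}$, by the colour $h_0(x^*)$ if $y$ was deleted and by $h_0(y)$ otherwise. Let $h$ be a repair of $h_2$ around $X$. By Lemma~\ref{lem:repair}, it is stable on $N_3(X)$ and agrees with $h_2$ outside $N_2(X)$.

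For a far site $z$ we have $h=h_1$ on $N_6(z)$, so $h$ is stable on $N_5(z)$ by Lemma~\ref{lem:plant}(iii). Any remaining vertex $v$ is at distance at least four from $X$ and at least six from all far sites. Then $v$ and its neighbours have their colours from $h_0$, and $v\notin B$. Therefore $h$ is stable everywhere.

The colourings $h$ and $h_1$ agree outside $N_3(X)\subseteq N_{13}(S)$. By \eqref{eq:typical}, \eqref{eq:small} and Lemma~\ref{lem:plant}(i), the number $m_a$ of vertices of $U$ with colour $a$ in $h$ satisfies
\begin{equation}\label{eq:near}
 \bigl|m_a-\abs U/k\bigr|\leq2\delta\abs U.
\end{equation}

\subsection{Correcting the class sizes}
One of the two sets $J$ in Lemma~\ref{lem:switch} serves at least half of the vertices of $U$; fix it. Let $a\ne b$ and $j\in J$. By Lemma~\ref{lem:plant}(ii), the expected number of sites in $U$ with a fitting switch of type $(a,b,j)$ is at least $\kappa\abs U/2$. By \eqref{eq:typical} and \eqref{eq:small}, the number of far sites with such a switch is at least
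\begin{equation}\label{eq:supply}
 (\kappa/2-2\delta)\abs U\geq\kappa\abs U/4.
\end{equation}
At each of these sites, $h=f_z$ on $N_3(z)$. Replacing $f_z$ by $f_z'$ changes colours only in $N_1(z)$ and keeps the colouring stable. These replacements can be made independently at different sites.

To pass from $(m_1,\ldots,m_k)$ to $(n_1,\ldots,n_k)$, transfer one unit at a time from a colour with a surplus to a colour with a deficit. By \eqref{eq:near}, the number of transfers is
\[
 \frac12\sum_a\abs{m_a-n_a}\leq\frac k2(2\delta+\eta)\abs U=\frac{3\kappa}{16}\abs U.
\]
If $J=\{1\}$, a transfer from $a$ to $b$ uses one switch of type $(a,b,1)$. If $J=\{2,3\}$, it uses one of type $(a,b,3)$ and one of type $(b,a,2)$. By \eqref{eq:supply}, no type is exhausted. This proves Theorem~\ref{thm:general}.

We may increase $g$ so that $\eta g\geq1$. Class sizes that differ by at most one are then allowed in Theorem~\ref{thm:general}. A nonempty $d$-regular graph of girth at least $g$ contains a cycle and so has at least $g$ vertices. Taking $k=2$ and $U=V(G)$ proves Theorem~\ref{thm:main}.

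\medskip
Lov\'asz \cite{Lovasz} proved that a graph of maximum degree at most $d$ has a partition into $k$ classes, each inducing a subgraph of maximum degree at most $\lfloor d/k\rfloor$. For $k>d$, the Hajnal--Szemer\'edi theorem \cite{HS} says that the class sizes can be made to differ by at most one. For $k=2$ this can fail, as the Petersen graph and the examples in \cite{SYIMS} show. For large girth and order it holds for every $k$.

\begin{corollary}\label{cor:lovasz}
For all $d\geq3$ and $k\geq2$ there is an integer $g$ with the following property. Every graph $H$ of maximum degree at most $d$ that has at least $g$ vertices and no cycle shorter than $g$ has a partition into $k$ classes whose sizes differ by at most one, each inducing a subgraph of maximum degree at most $\lfloor d/k\rfloor$.
\end{corollary}
\begin{proof}
Take $g$ and $\eta$ from Theorem~\ref{thm:general}, with $\eta g\geq1$. We embed $H$ in a $d$-regular graph $G$ of girth at least $g$. Put $r=\sum_v(d-\deg_H(v))$, and take a nonempty $r$-regular graph $\Gamma$ with no cycle shorter than $g$. Replace each vertex of $\Gamma$ by a copy of $H$, and distribute its $r$ incident edges among the vertices of that copy so that all degrees become $d$. A cycle of the resulting graph $G$ either lies in one copy of $H$ or projects to a nonempty closed trail in $\Gamma$. In both cases its length is at least $g$.

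Apply Theorem~\ref{thm:general} with $s=+1$ and with $U$ the vertex set of one copy of $H$. In a stable colouring of $G$, each vertex has at most $\lfloor d/k\rfloor$ neighbours of its own colour. The same is then true in $H$.
\end{proof}

\begin{remark}
Regularity cannot simply be omitted from Theorem~\ref{thm:main}: a disjoint union of an odd number of copies of $K_{1,3}$ has no cycle and has neither an external nor an internal bisection. The bound in Corollary~\ref{cor:lovasz} refers to the maximum degree, not to the degree of each vertex. We do not know whether the Bollob\'as--Scott conjecture holds for all graphs whose girth is large in terms of their maximum degree. The proof above uses the fact that the probability of a defect is the same at every vertex.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Balliu} A.~Balliu et al., Distributed algorithms for potential problems, arXiv preprint (2025).
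\bibitem{BL} A.~Ban and N.~Linial, Internal partitions of regular graphs, \emph{J. Graph Theory} 83 (2016), 5--18.
\bibitem{Bollobas} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980), 311--316.
\bibitem{BS} B.~Bollob\'as and A.~D.~Scott, Problems and results on judicious partitions, \emph{Random Structures Algorithms} 21 (2002), 414--430.
\bibitem{CT} C.~T.~Conley and O.~Tamuz, Unfriendly colorings of graphs with finite average degree, \emph{Proc. London Math. Soc.} 122 (2021), 229--233.
\bibitem{Cui} Q.~Cui, Cubic graphs without a 2-bisection, arXiv:2612.24444 (2026).
\bibitem{DPS} S.~Das, A.~Pokrovskiy and B.~Sudakov, Isomorphic bisections of cubic graphs, \emph{J. Combin. Theory Ser. B} 151 (2021), 465--481.
\bibitem{Diwan} A.~A.~Diwan, Decomposing graphs with girth at least five under degree constraints, \emph{J. Graph Theory} 33 (2000), 237--239.
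\bibitem{ES} P.~Erd\H{o}s and H.~Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.
\bibitem{EMT} L.~Esperet, G.~Mazzuoccolo and M.~Tarsi, Flows and bisections in cubic graphs, \emph{J. Graph Theory} 86 (2017), 149--158.
\bibitem{Frijio} Frijio, External bisections of cubic graphs with a perfect matching, arXiv:2612.19967 (2026).
\bibitem{HSS} B.~Haeupler, B.~Saha and A.~Srinivasan, New constructive aspects of the Lov\'asz local lemma, \emph{J. ACM} 58 (2011), Article 28.
\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.
\bibitem{HLM} Hao, Luo and M\'a\v{c}ajov\'a, 2-quasi-bisections of subcubic graphs, arXiv:2612.10042 (2026).
\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.
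\bibitem{HW} C.~Hoppen and N.~Wormald, Local algorithms, regular graphs of large girth, and random regular graphs, \emph{Combinatorica} 38 (2018), 619--664.
\bibitem{IMSSY} D.~Iarochkin, A.~Mamleev, D.~Shapko, A.~Solganik and E.~Yurov, Bollob\'as--Scott bisections for maximum degree five, arXiv:2612.19394 (2026).
\bibitem{JMYY} Y.~Ji, J.~Ma, J.~Yan and X.~Yu, On problems about judicious bipartitions of graphs, \emph{J. Combin. Theory Ser. B} 139 (2019), 230--250.
\bibitem{LL} N.~Linial and S.~Louis, Asymptotically almost every $2r$-regular graph has an internal partition, arXiv:1708.04162 (2017).
\bibitem{Lovasz} L.~Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966), 237--238.
\bibitem{MS} A.~Mamleev and D.~Shapko, Every cubic graph admits a 2-quasi-bisection, arXiv:2611.41176 (2026).
\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 1989, 148--188.
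\bibitem{SYIMS} D.~Shapko, E.~Yurov, D.~Iarochkin, A.~Mamleev and A.~Solganik, Regular graphs without internal partitions or external bisections, arXiv:2612.27709 (2026).
\end{thebibliography}
\end{document}
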